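\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wick}[1]{{:}#1{:}}

\title{A Short Proof of Segal's Axioms for $P(\phi)_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pickrell's theorem that the $P(\phi)_2$
theories obey Segal's sewing axioms on Riemannian surfaces with
geodesic boundary. An elementary estimate in a collar replaces the
pseudodifferential analysis on the boundary. The gluing formula for
determinants is proved rather than quoted.
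\end{abstract}

\section{Introduction}

Fix a mass $m_0>0$ and a real polynomial $P$ with $\inf P>-\infty$. On a
closed Riemannian surface $M$, the $P(\phi)_2$ path integral is realized
by the Feynman--Kac measure
\[
d\mu_M={\det}_\zeta(\Delta+m_0^2)^{-1/2}\,
e^{-\int_M\wick{P(\phi)}_{C_0}}\,d\phi_C .
\]
Here $d\phi_C$ is the free field of mass $m_0$, and normal ordering uses
the local kernel $C_0=-\frac1{2\pi}\log(m_0d(x,y))$. For a surface with
geodesic boundary, Pickrell \cite{P} takes this measure on the double,
projects it to the boundary, and extracts a square root. His main theorem
says that the resulting kernels compose when surfaces are sewn.

Our aim is a simpler proof of that theorem, for the same surfaces and with
the same normalization. It rests on one formula. If $M$ is the union of
surfaces $A$ and $B$ along their common boundary $S$, then
\begin{equation}\label{key}
S_*\mu_M=z_A\,z_B\,\gamma_S ,
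\end{equation}
where $\gamma_S$ is a fixed Gaussian measure and the function $z_A$
depends on $A$ alone. Choosing for $B$ the mirror image of $A$ shows that
$z_A$ is Pickrell's kernel. Now the double of a composite
$\Sigma_2\circ\Sigma_1$ has four pieces. If we assign them alternately to
$A$ and to $B$, then \eqref{key} gives the square of the composition law.

The paper is arranged as follows.

Section \ref{prelim} fixes notation and recalls the axioms. Section
\ref{hilbert} introduces $\gamma_S$ and the Hilbert spaces, and Section
\ref{fk} the measures $\mu_M$. Their construction is Nelson's. We repeat
it in Appendix A because a sewn metric need not be smooth.

Section \ref{sewing} states and proves the theorem. The free theory was
treated by Segal \cite{Seg}, Dimock \cite{D} and, for product collars,
Kandel \cite{Kan}. The proof in \cite{P} composes Gaussian kernels by Schur
complements. It matches the constants using the gluing theorem of
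Burghelea, Friedlander and Kappeler \cite{BFK}, an extension of it to
surfaces with boundary, and the vanishing of a multiplicative anomaly. The
closest later work is that of Lin \cite{Lin}. He replaces the Gaussian
computation by conditioning on two curves in both orders, and he proves in
full that the interaction is local. He still uses \cite{BFK} and the
pseudodifferential theory of the Dirichlet-to-Neumann operator. So do the
proofs for Liouville theory \cite{GKRV} and for perturbative scalar fields
\cite{KMW}. The present proof needs none of these tools, and it uses no
result of the papers just named. What it does quote is classical, and is
stated in Section \ref{prelim} or at the point of use.

Several ideas are borrowed. The doubling, the $C_0$-ordering and the use of
the Markov property are from \cite{P}. So is the fourfold product
\eqref{four}, which is obtained there for $P=0$ by computing Fourier
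transforms. Kernels of the shape \eqref{z} occur in \cite{KMW,GKRV,Lin},
and our treatment of locality follows Lin's idea of choosing the regulator
freely. Proposition \ref{det} is a version of the formula of \cite{BFK};
see \cite{Lee} for its constant in the product case. Differentiating in the
mass and normalizing at infinity is the method of \cite{BFK}; see also
\cite{F,Ca}, and \cite{Kal} for a recent use of Fredholm determinants to
fix such constants. Lemma \ref{collar} has a pseudodifferential counterpart
at fixed mass in \cite{KMW}, and related bounds uniform in the mass are in
\cite{GKLP}. The simplification comes from two observations. The single
elementary Lemma \ref{collar} controls both the boundary measures and the
determinants. And the fourfold product is a special case of \eqref{key}.

\section{Preliminaries}\label{prelim}

Functions are real, $(\cdot,\cdot)$ is the $L^2$ pairing, and $c$ denotes a
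constant that may change from line to line.

A \emph{surface} is a smooth compact oriented Riemannian surface with
geodesic boundary, not necessarily connected, in which some pairs of
boundary circles may have been sewn together by isometries. We call the
sewn circles \emph{seams}. This class is closed under sewing and doubling.
If $t$ is the distance to a boundary circle and $\theta$ is arclength along
it, the metric nearby is
\begin{equation}\label{fermi}
dt^2+f(t,\theta)^2d\theta^2,\qquad f=1+O(t^2).
\end{equation}
There is no linear term because the circle is a geodesic. In particular the
metric is $C^{1,1}$ across seams. We assume no product structure.

For $\lambda>0$, give the Sobolev space $W^1(\Sigma)$ the quadratic form
\[
E_\lambda(u)=\int_\Sigma(|du|^2+\lambda u^2).
\]
Restriction maps $W^1(\Sigma)$ continuously onto $W^{1/2}(\partial\Sigma)$,
with kernel $W_0^1(\Sigma)$. The dual of $W_0^1(\Sigma)$ is
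$W^{-1}(\Sigma)$. The form $\int|du|^2$ on $W_0^1(\Sigma)$ defines the
Laplacian $\Delta_\Sigma\ge0$, so the boundary condition is Dirichlet. By
Weyl's law and min-max comparison with a smooth metric, its $k$th
eigenvalue grows like $k$. Hence the inclusion $W_0^1\to W^{-1}$ is
Hilbert--Schmidt.

When $X$ is a surface or a closed Riemannian $1$-manifold, put
\[
\zeta_X(s)=\tr(\Delta_X+m_0^2)^{-s}\quad(\Re s>\tfrac12\dim X),
\qquad \Det X=e^{-\zeta_X'(0)} .
\]
For smooth $X$, the function $\zeta_X$ continues meromorphically and is
regular at $0$ \cite{See}, so $\Det X$ is defined. Proposition \ref{det}
will show that it is also defined when there are seams.

We write $\det(1+K)$ for the Fredholm determinant. It is continuous in the
trace norm, and $|\det(1+K)-1|\le e^{\|K\|_1}-1$ \cite{Si2}.

Let $u_i$ be an orthonormal basis of a Hilbert space $W$, let $\xi_i$ be
independent standard normal variables, and let $T:W\to H$ be
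Hilbert--Schmidt. The series
\begin{equation}\label{series}
\textstyle\sum_i\xi_i\,Tu_i
\end{equation}
converges in $H$ almost surely and in mean square. Its mean square norm is
$\|T\|_{HS}^2$, and its law does not depend on the basis. When $T$ is an
inclusion, this law is the Gaussian measure with Cameron--Martin space $W$.

We also use Kakutani's theorem \cite{Kak} in the following form. If
$k_i>-1$ and $\sum k_i^2<\infty$, then the law of independent centered
normal variables with variances $(1+k_i)^{-1}$ is equivalent to that of
$(\xi_i)$, with density $\prod(1+k_i)^{1/2}e^{-k_i\xi_i^2/2}$.

\subsection{Segal's axioms}

A morphism $\Sigma:S_0\to S_1$ is a surface with incoming boundary $S_0$
and outgoing boundary $S_1$, and composition is sewing. A morphism is
\emph{divisible} if it is a composite of two morphisms. The axioms of
\cite{Seg}, in the version of \cite{P}, ask for Hilbert spaces
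$\mathcal H(S)$ and Hilbert--Schmidt operators
$\mathcal Z(\Sigma):\mathcal H(S_0)\to\mathcal H(S_1)$ that respect
composition. They must also take disjoint unions to tensor products, take
orientation reversal to the adjoint, and be natural for isometries. These
last three properties will be visible from formula \eqref{z}.

\section{The Hilbert Space $\mathcal H(S)$}\label{hilbert}

Let $S$ be a closed Riemannian $1$-manifold. Choose an orthonormal basis
$e_1,e_2,\dots$ of $L^2(S)$ with $\Delta_Se_j=\sigma_je_j$, and set
\[
\varphi_j=(e_j,\varphi),\qquad \omega_j=(\sigma_j+\lambda)^{1/2},\qquad
\|\varphi\|_\pm^2=\sum_j\omega_j^{\pm1}\varphi_j^2 .
\]
These are norms on $W^{\pm1/2}(S)$, depending on $\lambda$. The eigenvalues
of a circle of radius $R$ are $n^2/R^2$, $n\in\mathbb Z$. So
$\sum\omega_j^{-2}$ is finite, and
\begin{equation}\label{sum}
\sum_j\omega_j^{-2}=O(\lambda^{-1/2})\qquad(\lambda\to\infty).
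\end{equation}
In particular the inclusion $W^{1/2}(S)\to W^{-1/2}(S)$ is
Hilbert--Schmidt.

Let $\gamma_S$ be the Gaussian measure on $W^{-1/2}(S)$ with
Cameron--Martin form $2\|\varphi\|_+^2$ at $\lambda=m_0^2$. The space of
half-densities of its measure class is
\[
\mathcal H(S)=\{g\sqrt{\gamma_S}:\ g\in L^2(\gamma_S)\}.
\]
The square root of a finite positive measure $g\gamma_S$ is the vector
$\sqrt g\sqrt{\gamma_S}$. We have
$\gamma_{S\sqcup S'}=\gamma_S\times\gamma_{S'}$ and
$\mathcal H(\emptyset)=\mathbb R$.

\begin{remark}
On a circle of radius $R$, the $n$th angular Fourier coefficient has
variance proportional to $(n^2+m_0^2R^2)^{-1/2}$. By Kakutani's theorem the
measure class, and with it $\mathcal H(S)$, is independent of $R$ and
$m_0$. In \cite{P} the reference measure is written without the factor $2$.
The factor is needed because a curve has two sides, and it is present in
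\cite{KMW,Lin}. Dilation by $\sqrt2$ identifies the two Hilbert spaces.
\end{remark}

The next lemma is standard.

\begin{lemma}\label{gauss}
Let $q=2\|\cdot\|_+^2+b$ be a positive definite quadratic form on
$W^{1/2}(S)$, where $|b(\varphi)|\le2\kappa^2\|\varphi\|_-^2$. Extend $b$
by continuity to $W^{-1/2}(S)$. Let $K$ be the self-adjoint operator that
represents $b$ with respect to $2\|\cdot\|_+^2$.

(a) $\|K\|_1\le\kappa^2\sum\omega_j^{-2}$, $\det(1+K)>0$, and $q$ is
equivalent to $\|\cdot\|_+^2$.

(b) For $\lambda=m_0^2$, the Gaussian measure with Cameron--Martin form $q$
is $\det(1+K)^{1/2}e^{-b/2}\gamma_S$.
\end{lemma}

\begin{proof}
In the coordinates $x_j=(2\omega_j)^{1/2}\varphi_j$ the bound reads
$|\langle x,Kx\rangle|\le\kappa^2\|\omega^{-1}x\|^2$, where
$\omega=\operatorname{diag}(\omega_j)$. Thus $K=\omega^{-1}K'\omega^{-1}$
with $\|K'\|\le\kappa^2$, which bounds the trace norm. The eigenvalues
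$k_i$ of $K$ exceed $-1$ because $q$ is positive definite. This proves (a).

Let $u_i$ be an orthonormal eigenbasis for $K$. The two measures in (b) are
laws of $\varphi=\sum\xi_iu_i$, where $\xi_i$ has variance $(1+k_i)^{-1}$
for $q$ and variance $1$ for $\gamma_S$. The series converges in
$W^{-1/2}(S)$, so $b(\varphi)=\sum k_i\xi_i^2$. Now apply Kakutani's
theorem.
\end{proof}

\section{Feynman--Kac Measures}\label{fk}

Let $M$ be a closed surface and $C=(\Delta_M+m_0^2)^{-1}$. The free field
$d\phi_C$ is the Gaussian measure on $W^{-1}(M)$ with Cameron--Martin space
$(W^1(M),E_{m_0^2})$.

Let $S\subset M$ be a union of seams. The map $u\mapsto(u,u|_S)$ from
$W^1(M)$ to $W^{-1}(M)\oplus W^{-1/2}(S)$ is Hilbert--Schmidt, so
\eqref{series} defines a pair $(\phi,\phi|_S)$. Using a basis of
eigenfunctions, we see that $\phi|_S$ is a measurable function of $\phi$.
It is the usual restriction of the free field to a curve. We write $S_*$
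for the push-forward of measures under $\phi\mapsto\phi|_S$.

\subsection{Normal ordering}

A \emph{regulator} is a measurable family of functions
$\delta_{\epsilon,x}\in W^1(M)$ of integral one, where
$\delta_{\epsilon,x}$ is supported within distance $\epsilon$ of $x$ and
$|\delta_{\epsilon,x}|\le c\epsilon^{-2}$. Put
\[
\phi_\epsilon(x)=(\delta_{\epsilon,x},\phi),\qquad
v^0_\epsilon(x)=(\delta_{\epsilon,x},C_0\delta_{\epsilon,x}),\qquad
\wick{P(y)}_v=e^{-v\partial_y^2/2}P(y).
\]

\begin{proposition}[Nelson]\label{nelson}
Let $U_\epsilon,U\subset M$ be Borel sets with $1_{U_\epsilon}\to1_U$ in
$L^2(M)$. Then
\begin{equation}\label{V}
V(U)=\lim_{\epsilon\to0}\int_{U_\epsilon}
\wick{P(\phi_\epsilon(x))}_{v^0_\epsilon(x)}\,dx
\end{equation}
exists in $L^2(d\phi_C)$. It depends neither on the regulator nor on the
sets $U_\epsilon$. Moreover $e^{-V(M)}$ is integrable.
\end{proposition}

The proof is in Appendix A.

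\begin{definition}
The Feynman--Kac measure of $M$ is
$d\mu_M=(\Det M)^{-1/2}e^{-V(M)}d\phi_C$.
\end{definition}

\section{Surfaces, Operators, and Sewing}\label{sewing}

Let $\Sigma^*$ be the mirror image of a surface $\Sigma$, and let
$\hat\Sigma=\Sigma\cup_{\partial\Sigma}\Sigma^*$ be the double.

\begin{definition}[\cite{P}]
$\mathcal Z(\Sigma)=\big((\partial\Sigma)_*\mu_{\hat\Sigma}\big)^{1/2}$.
If $M$ is closed, $\mathcal Z(M)$ is the total mass of $\mu_M$.
\end{definition}

\begin{theorem}[Pickrell]\label{main}
For every morphism $\Sigma:S_0\to S_1$, the half-density
$\mathcal Z(\Sigma)$ lies in $\mathcal H(S_0\sqcup S_1)$. It is therefore
the kernel of a Hilbert--Schmidt operator
$\mathcal H(S_0)\to\mathcal H(S_1)$.

(a) If $\Sigma_1:S_0\to S_1$ and $\Sigma_2:S_1\to S_2$, then
\[
\mathcal Z(\Sigma_2\circ\Sigma_1)=
\mathcal Z(\Sigma_2)\circ\mathcal Z(\Sigma_1).
\]

(b) If $\Sigma:S_0\to S_0$ is divisible, and $M$ results from sewing its
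two ends together, then $\mathcal Z(\Sigma)$ is of trace class and
$\tr\mathcal Z(\Sigma)=\mathcal Z(M)$.
\end{theorem}

Any of the $S_i$ may be empty. The proof has four parts. Part 1 is the
collar estimate. Part 2 deduces the gluing formula for determinants. Part 3
proves \eqref{key}, and Part 4 reads off the theorem.

\subsection{Part 1. The energy of boundary values}

Let $\Sigma$ be a surface. For $\varphi\in W^{1/2}(\partial\Sigma)$, let
$h_\Sigma\varphi$ be the extension of $\varphi$ that minimizes $E_\lambda$.
Equivalently, it is the extension that is $E_\lambda$-orthogonal to
$W_0^1(\Sigma)$. Define the quadratic form
\[
b_\Sigma(\varphi)=E_\lambda(h_\Sigma\varphi)-\|\varphi\|_+^2 .
\]

\begin{lemma}\label{collar}
There is a $\kappa$ such that
$|b_\Sigma(\varphi)|\le\kappa^2\|\varphi\|_-^2$ for all $\varphi$ and all
$\lambda>0$.
\end{lemma}

\begin{proof}
Put $\ell=\pi/(2\kappa)$, $\chi_-(t)=\cos\kappa t$ and
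$\chi_+(t)=\cosh\kappa t$. On $[0,\ell]$ we have
$|\chi_\pm^2-1|\ge t^2/\ell^2$. So if $\kappa$ is large, the coordinates
\eqref{fermi} cover the collar $0\le t\le\ell$, and both $f$ and $1/f$ lie
between $\chi_-^2$ and $\chi_+^2$ there.

Let $u$ extend $\varphi$, and write $u=\sum u_j(t)e_j$ in the collar. Its
energy in the collar is
$\iint(fu_t^2+f^{-1}u_\theta^2+\lambda fu^2)\,dt\,d\theta$. This lies
between $\sum_jI_j^-$ and $\sum_jI_j^+$, where
\[
I_j^\pm=\int_0^\ell\chi_\pm^2\,(u_j'^2+\omega_j^2u_j^2)\,dt .
\]
Set $v_j=\chi u_j$ with $\chi=\chi_\pm$. Then
$\chi^2u_j'^2=v_j'^2\pm\kappa^2v_j^2-(\chi\chi'u_j^2)'$. Since
$\chi'(0)=0$, it follows that
\[
I_j^\pm=\int_0^\ell\big(v_j'^2+(\omega_j^2\pm\kappa^2)v_j^2\big)\,dt
\qquad\text{whenever }v_j(\ell)=0 .
\]
For $r>0$, the minimum of $\int_0^\ell(v'^2+r^2v^2)$ subject to $v(0)=1$
and $v(\ell)=0$ is $r\coth r\ell$. This number lies between $r$ and
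$r+1/(\ell^2r)$.

For the lower bound use $\chi_-$, which vanishes at $\ell$. If
$\omega_j>\kappa$, then
\[
I_j^-\ge(\omega_j^2-\kappa^2)^{1/2}\varphi_j^2
\ge(\omega_j-\kappa^2/\omega_j)\varphi_j^2 .
\]
If $\omega_j\le\kappa$, the last expression is at most $0$, so it is still
a lower bound for $I_j^-$.

For the upper bound use $\chi_+$. Choose each $v_j$ to be the minimizer
with $v_j(0)=\varphi_j$ and $v_j(\ell)=0$, and extend $u$ by zero beyond
the collar. Since $\ell^{-2}<\kappa^2/2$,
\[
I_j^+\le\big((\omega_j^2+\kappa^2)^{1/2}+1/(\ell^2\omega_j)\big)\varphi_j^2
\le(\omega_j+\kappa^2/\omega_j)\varphi_j^2 .
\]
Summing over $j$ gives both inequalities.
\end{proof}

Now let $M$ be a closed surface, $S\subset M$ a union of seams, and
$\Sigma$ the result of cutting $M$ along $S$. Then
$\partial\Sigma=S\sqcup S$. For $\varphi\in W^{1/2}(S)$ put
$h\varphi=h_\Sigma(\varphi,\varphi)$. We have an $E_\lambda$-orthogonal
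decomposition
\begin{equation}\label{split}
W^1(M)=W_0^1(\Sigma)\oplus h\,W^{1/2}(S),
\end{equation}
and the form on the second summand is
\[
q(\varphi)=E_\lambda(h\varphi)=2\|\varphi\|_+^2+b_\Sigma(\varphi,\varphi).
\]
Here $(\varphi,\varphi)$ denotes the function equal to $\varphi$ on both
copies of $S$. By Lemma \ref{collar}, the form $q$ satisfies the hypotheses
of Lemma \ref{gauss}, with $\kappa$ independent of $\lambda$. Let
$K_\lambda$ be the corresponding operator. By Lemma \ref{gauss}(a) and
\eqref{sum},
\begin{equation}\label{decay}
F(\lambda):=\log\det(1+K_\lambda)=O(\lambda^{-1/2})
\qquad(\lambda\to\infty).
\end{equation}

\subsection{Part 2. Sewing of determinants}

\begin{proposition}\label{det}
$\Det$ is defined for every surface. For $M$, $S$, $\Sigma$ as above,
\[
\Det M=\Det\Sigma\cdot(\Det S)^{1/2}\cdot\det(1+K_{m_0^2}).
\]
\end{proposition}

\begin{proof}
Let $\alpha_k$ and $\beta_k$ be the eigenvalues of $\Delta_M$ and
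$\Delta_\Sigma$, in increasing order. By min-max, $\alpha_k\le\beta_k$. So
\[
\tau(\lambda)=\sum_k\Big(\frac1{\alpha_k+\lambda}
-\frac1{\beta_k+\lambda}\Big)\in[0,\infty]
\]
is a sum of nonnegative, nonincreasing functions. We first relate $\tau$ to
$F$, and then to the zeta functions.

\emph{Step 1.} Let $\psi_1,\psi_2,\dots$ be the $q$-orthonormal basis of
$W^{1/2}(S)$ obtained from $e_1,e_2,\dots$ by Gram--Schmidt. We claim that
\begin{equation}\label{tau}
\tau(\lambda)=\sum_j\|h\psi_j\|_{L^2}^2 .
\end{equation}
For $g\in L^2(M)$ we have $(g,(\Delta_M+\lambda)^{-1}g)=\sum_i(g,u_i)^2$,
where $u_i$ is any $E_\lambda$-orthonormal basis of $W^1(M)$. The same
holds for $\Delta_\Sigma$ and $W_0^1(\Sigma)$. By \eqref{split}, the
operator $R=(\Delta_M+\lambda)^{-1}-(\Delta_\Sigma+\lambda)^{-1}$ therefore
satisfies $(g,Rg)=\sum_j(g,h\psi_j)^2$. So $R\ge0$, and $\tr R$ is the
right side of \eqref{tau}.

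Let $p_n$ and $p_n'$ project onto the first $n$ eigenfunctions of
$\Delta_M$ and $\Delta_\Sigma$. Each maximizes the trace of the
corresponding resolvent among orthogonal projections of rank $n$. Hence
\[
\tr(p_n'R)\le\sum_{k\le n}\Big(\frac1{\alpha_k+\lambda}
-\frac1{\beta_k+\lambda}\Big)\le\tr(p_nR).
\]
Both bounds increase to $\tr R$, which proves \eqref{tau}.

\emph{Step 2.} We now display the dependence on $\lambda$ and regard
$q_\lambda$ as a bilinear form. By \eqref{split},
$q_\lambda(\varphi,\psi)=E_\lambda(h_\lambda\varphi,u)$ for any extension
$u$ of $\psi$. Therefore
\[
q_\lambda(\varphi,\psi)-q_{\lambda'}(\varphi,\psi)
=(\lambda-\lambda')(h_\lambda\varphi,h_{\lambda'}\psi).
\]
Also $h_{\lambda'}-h_\lambda
=(\lambda-\lambda')(\Delta_\Sigma+\lambda')^{-1}h_\lambda$, so
$h_\lambda\psi$ is continuous in $\lambda$ with values in $L^2$. Thus
$\partial_\lambda q_\lambda(\varphi,\psi)=(h_\lambda\varphi,h_\lambda\psi)$.

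Let $\pi_n$ be the projection onto the span of $e_1,\dots,e_n$, and put
\[
F_n(\lambda)=\log\det(1+\pi_nK_\lambda\pi_n)
=\log\det\big(q_\lambda(e_i,e_j)\big)_{i,j\le n}-\sum_{j\le n}\log2\omega_j .
\]
The formula $(\log\det Q)'=\tr(Q^{-1}Q')$ for matrices gives
\[
F_n'(\lambda)=\sum_{j\le n}\|h\psi_j\|_{L^2}^2
-\frac12\sum_{j\le n}\frac1{\sigma_j+\lambda}.
\]
Since $K_\lambda$ is of trace class, $F_n\to F$ pointwise. Integrate over a
compact subinterval of $(0,\infty)$ and apply monotone convergence to each
sum. By \eqref{tau}, $\tau$ is locally integrable, and being monotone it is
locally bounded. So $F$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{deriv}
F'(\lambda)=\tau(\lambda)-\frac12\sum_j\frac1{\sigma_j+\lambda}.
\end{equation}

\emph{Step 3.} Put $G(x)=F(m_0^2+x)$ and
\[
J(s)=\int_0^1x^{-s}G'(x)\,dx-G(1)+s\int_1^\infty x^{-s-1}G(x)\,dx .
\]
By \eqref{decay}, $J$ is holomorphic for $-\frac12<\Re s<1$, where it
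equals the improper integral $\int_0^\infty x^{-s}G'(x)\,dx$. Also
$J(0)=-G(0)$.

Let $\frac12<s<1$. For $a>0$ we have
$a^{-s}=\frac{\sin\pi s}\pi\int_0^\infty x^{-s}(a+x)^{-1}dx$. So
\eqref{deriv} and Tonelli's theorem give
\begin{equation}\label{mellin}
\sum_k\big((\alpha_k+m_0^2)^{-s}-(\beta_k+m_0^2)^{-s}\big)
=\frac12\zeta_S(s)+\frac{\sin\pi s}\pi J(s)<\infty .
\end{equation}
The $k$th term on the left is $s\int x^{-s-1}dx$, taken over
$[\alpha_k+m_0^2,\beta_k+m_0^2]$. Hence convergence for these real $s$
implies locally uniform convergence for $\Re s>\frac12$. For $\Re s>1$ the
sum is $\zeta_M-\zeta_\Sigma$.

Thus \eqref{mellin} continues $\zeta_M-\zeta_\Sigma-\frac12\zeta_S$
holomorphically to $\Re s>-\frac12$. Its derivative at $0$ is
$J(0)=-F(m_0^2)$. This is the stated formula, once we know that the
determinants exist.

Take for $S$ all the seams of $M$. Then $\Sigma$ is smooth, so $\zeta_M$ is
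meromorphic for $\Re s>-\frac12$ and regular at $0$. For a surface with
boundary, the same conclusion now follows by cutting its double into the two
halves.
\end{proof}

\subsection{Part 3. Factorization of the boundary measure}

From now on $\lambda=m_0^2$. Let $M=A\cup_SB$, where
$S=\partial A=\partial B$. The cut surface is $A\sqcup B$, and
$q=2\|\cdot\|_+^2+b_A+b_B$. Use in \eqref{series} a basis adapted to
\eqref{split}. This gives the Markov decomposition
\begin{equation}\label{markov}
\phi=\phi_A+\phi_B+\sum_j\varphi_j\,he_j,\qquad\varphi=\phi|_S .
\end{equation}
Here $\phi_A$, $\phi_B$ and $\varphi$ are independent Gaussians, with
Cameron--Martin spaces $W_0^1(A)$, $W_0^1(B)$ and $(W^{1/2}(S),q)$. The
series converges in mean square to the third component of $\phi$. Indeed
$h:W^{1/2}(S)\to W^{-1}(M)$ is Hilbert--Schmidt, so
$\|h(1-\pi_n)\|_{HS}\to0$. By Lemma \ref{gauss}(b),
\begin{equation}\label{law}
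S_*(d\phi_C)=\det(1+K_{m_0^2})^{1/2}\,e^{-b_A/2}\,e^{-b_B/2}\,\gamma_S .
\end{equation}
We write $d\phi_A$ for the law of $\phi_A$ on $W^{-1}(A)$.

\begin{lemma}\label{local}
Each surface $A$ determines a function $V_A(\varphi,\phi_A)$, defined
almost everywhere for $\gamma_{\partial A}\times d\phi_A$, such that
whenever $M=A\cup_SB$,
\[
V(M)=V_A(\varphi,\phi_A)+V_B(\varphi,\phi_B)\quad\text{almost surely}.
\]
\end{lemma}

\begin{proof}
Use the regulator for which $\delta_{\epsilon,x}$ is proportional to
$\max(\epsilon-d(x,\cdot),0)$. Let $A_\epsilon$ be the set of points of $A$
at distance more than $3\epsilon$ from $S$, and define $B_\epsilon$
likewise. Applying \eqref{V} to $A_\epsilon$, to $B_\epsilon$ and to their
union gives $V(M)=V(A)+V(B)$.

Let $x\in A_\epsilon$. The support of $\delta_{\epsilon,x}$ lies in the
interior of $A$, and so does every shortest path between two of its points.
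So $\delta_{\epsilon,x}$ and $v_\epsilon^0(x)$ are determined by $A$. By
\eqref{markov},
\[
\phi_\epsilon(x)=\Big(\delta_{\epsilon,x},\
\phi_A+\sum_j\varphi_j\,h_Ae_j\Big).
\]
Thus $V(A)$ is obtained from functions of $(\varphi,\phi_A)$ that involve
only $A$, by two limits in probability: first the sum over $j$ in
$W^{-1}(A)$, then $\epsilon\to0$. Such limits do not change when the
probability measure is replaced by an equivalent one. By \eqref{law}, the
law of $(\varphi,\phi_A)$ is equivalent to $\gamma_S\times d\phi_A$, which
does not involve $B$. Hence the limit $V_A$ is the same for every $B$. At
least one $B$ exists, namely $A^*$.
\end{proof}

For any surface $A$, define a positive function on $W^{-1/2}(\partial A)$
by
\begin{equation}\label{z}
z_A(\varphi)=(\Det A)^{-1/2}(\Det\partial A)^{-1/8}\,e^{-b_A(\varphi)/2}
\int e^{-V_A(\varphi,\phi_A)}\,d\phi_A .
\end{equation}
Every factor is multiplicative under disjoint union, independent of
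orientation, and natural for isometries.

\begin{proposition}\label{factor}
If $M=A\cup_SB$, then $S_*\mu_M=z_Az_B\,\gamma_S$.
\end{proposition}

\begin{proof}
Integrate out the independent fields $\phi_A$ and $\phi_B$. By Lemma
\ref{local} and Tonelli's theorem,
\[
S_*\mu_M=(\Det M)^{-1/2}\Big(\int e^{-V_A}d\phi_A\Big)
\Big(\int e^{-V_B}d\phi_B\Big)\,S_*(d\phi_C).
\]
Substitute \eqref{law}, and use Proposition \ref{det} in the form
\[
(\Det M)^{-1/2}\det(1+K_{m_0^2})^{1/2}
=(\Det A)^{-1/2}(\Det B)^{-1/2}(\Det S)^{-1/4}.\qedhere
\]
\end{proof}

\subsection{Part 4. Proof of the theorem}

We apply Proposition \ref{factor} three times.

First take $A=\Sigma$ and $B=\Sigma^*$. Then
$(\partial\Sigma)_*\mu_{\hat\Sigma}=z_\Sigma^2\gamma_{\partial\Sigma}$, and
this measure is finite by Proposition \ref{nelson}. Hence
\[
\mathcal Z(\Sigma)=z_\Sigma\sqrt{\gamma_{\partial\Sigma}}
\in\mathcal H(\partial\Sigma).
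\]
For closed $\Sigma$, the equality $\mathcal Z(\Sigma)=z_\Sigma$ is
immediate from \eqref{z}.

(a) Let $\Sigma_3=\Sigma_2\circ\Sigma_1$, and write $z_i$ for
$z_{\Sigma_i}$. The double $\hat\Sigma_3$ is a ring of four pieces,
\[
\Sigma_1\ \overset{S_1}{\text{---}}\ \Sigma_2\
\overset{S_2}{\text{---}}\ \Sigma_2^*\
\overset{S_1^*}{\text{---}}\ \Sigma_1^*\
\overset{S_0}{\text{---}}\ \Sigma_1 .
\]
Take $A=\Sigma_1\sqcup\Sigma_2^*$ and $B=\Sigma_2\sqcup\Sigma_1^*$. Both
have boundary $S=S_0\sqcup S_1\sqcup S_2\sqcup S_1^*$. So the density of
$S_*\mu_{\hat\Sigma_3}$ with respect to the product measure $\gamma_S$ is
\begin{equation}\label{four}
z_1(\varphi_0,\varphi_1)\,z_2(\varphi_1^*,\varphi_2)\cdot
z_2(\varphi_1,\varphi_2)\,z_1(\varphi_0,\varphi_1^*),
\end{equation}
where $\varphi_i$ now denotes the field on $S_i$, and $\varphi_1^*$ the
field on $S_1^*$. Integrating out $\varphi_1$ and $\varphi_1^*$ leaves the
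density of $(S_0\sqcup S_2)_*\mu_{\hat\Sigma_3}$, which is $z_3^2$. That
is,
\[
z_3(\varphi_0,\varphi_2)^2=\Big(\int z_1(\varphi_0,\varphi_1)\,
z_2(\varphi_1,\varphi_2)\,d\gamma_{S_1}(\varphi_1)\Big)^2
\]
almost everywhere. All the functions are positive, so taking square roots
proves (a).

(b) Write $\Sigma=\Sigma_2\circ\Sigma_1$, with $\Sigma_1:S_0\to S_1$ and
$\Sigma_2:S_1\to S_0$. By (a), $\mathcal Z(\Sigma)$ is a product of two
Hilbert--Schmidt operators. So it is of trace class, and
\[
\tr\mathcal Z(\Sigma)=\iint z_1(\varphi_0,\varphi_1)\,
z_2(\varphi_1,\varphi_0)\,d\gamma_{S_0}(\varphi_0)\,d\gamma_{S_1}(\varphi_1).
\]
By Proposition \ref{factor} with $A=\Sigma_1$ and $B=\Sigma_2$, this is the
total mass of $\mu_M$. \qed

\section{Appendix A: Nelson's Estimates on a Sewn Surface}

We prove Proposition \ref{nelson} by the classical argument (see
\cite[Ch.~8]{GJ} or \cite[Ch.~V]{Si1}), checking that seams do no harm. We
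use two facts from \cite[Ch.~I]{Si1}. If $X,Y$ are centered and jointly
normal, with variances $v,w$, then
$\mathbb E[\wick{X^n}_v\,\wick{Y^n}_w]=n!\,\mathbb E[XY]^n$. If $X$ is an
$L^2$ limit of polynomials of degree at most $N$ in a Gaussian field, then
$\|X\|_p\le p^{N/2}\|X\|_2$ for $p\ge2$ (hypercontractivity).

\medskip
(1) \emph{The covariance.} A H\"older continuous metric has $C^1$
isothermal charts $z$, in which it is $\rho|dz|^2$ with $\rho$ continuous
and positive \cite{Ch}. Let $\chi$ be smooth and compactly supported in
such a chart, and equal to $1$ near a closed disc. Finitely many of these
discs have interiors covering $M$. For $y$ in the disc put
$L_y=-\frac1{2\pi}\chi\log|z-z(y)|$. Then
$(\Delta+m_0^2)L_y=\delta_y+r_y$, and both $L_y$ and $r_y$ are
$\frac12$-H\"older functions of $y$ with values in $L^2(M)$. Pairing this
equation with $Cg$, for $g\in L^2$, gives
\[
(Cg)(y)=(L_y-Cr_y,\,g),\qquad\text{that is,}\qquad C(\cdot,y)=L_y-Cr_y .
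\]
So $y\mapsto C(\cdot,y)\in L^2$ is $\frac12$-H\"older, and $C$ maps $L^2$
boundedly into the continuous functions. It follows that $(Cr_y)(x)$ is
continuous in $(x,y)$. The ratio $d(x,y)/|z(x)-z(y)|$ extends continuously
to the diagonal, with value $\sqrt\rho$. Hence $C_f=C-C_0$ is continuous
near the diagonal, and $C\in L^p(M\times M)$ for all $p<\infty$.

Let $C_{\epsilon\eta}(x,y)=(\delta_{\epsilon,x},C\delta_{\eta,y})$. By
Schur's test, averaging against a regulator is bounded on each $L^p$,
uniformly in $\epsilon$. So $C_{\epsilon\eta}$ is bounded in each
$L^p(M\times M)$, $p<\infty$. The H\"older estimate, used in one variable
at a time, gives $\|C_{\epsilon\eta}-C\|_{L^2}\le c(\epsilon+\eta)^{1/2}$.
By Cauchy--Schwarz, the pointwise powers satisfy
\begin{equation}\label{powers}
\|C_{\epsilon\eta}^n-C^n\|_{L^1(M\times M)}\le c_n(\epsilon+\eta)^{1/2}.
\end{equation}
This remains true if different regulators are used in the two variables.
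Finally, the variance $v_\epsilon(x)=C_{\epsilon\epsilon}(x,x)$ is
$O(|\log\epsilon|)$, and $v_\epsilon(x)-v_\epsilon^0(x)\to C_f(x,x)$, both
uniformly in $x$.

\medskip
(2) \emph{Convergence.} For a bounded function $a$ put
$X_\epsilon^n(a)=\int_Ma(x)\,\wick{\phi_\epsilon(x)^n}_{v_\epsilon(x)}\,dx$.
Then
\[
\mathbb E[X_\epsilon^n(a)X_\eta^n(a)]
=n!\iint a(x)a(y)\,C_{\epsilon\eta}(x,y)^n\,dx\,dy .
\]
Hence $\|X_\epsilon^n(a)\|_2\le c\|a\|_{L^2}$. By \eqref{powers},
$X_\epsilon^n(a)$ converges in $L^2$, at the rate $O(\epsilon^{1/4})$, to a
limit $X^n(a)$ that does not depend on the regulator.

Define coefficients $a_{n,\epsilon}$ by
\[
\sum_na_{n,\epsilon}(x)y^n
=e^{(v_\epsilon(x)-v^0_\epsilon(x))\partial_y^2/2}P(y).
\]
By (1), they converge uniformly to functions $a_n$ determined by $P$ and
$C_f(x,x)$. The integral in \eqref{V} equals
$\sum_nX_\epsilon^n(1_{U_\epsilon}a_{n,\epsilon})$. It therefore converges
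to $V(U)=\sum_nX^n(1_Ua_n)$.

\medskip
(3) \emph{Integrability.} We may assume that $N=\deg P>0$. Then $N$ is even
and $a_N$ is a positive constant. For a large integer $k$, take
$\epsilon=e^{-k}$ and $Y_k=\sum_nX_\epsilon^n(a_n)$. Since
$v_\epsilon=O(k)$, the integrand of $Y_k$ is $k^{N/2}$ times a polynomial
in $k^{-1/2}\phi_\epsilon(x)$ with leading coefficient $a_N$ and bounded
lower coefficients. So $Y_k\ge-c_1k^{N/2}$. By (2),
$\|V(M)-Y_k\|_2\le ce^{-k/4}$. Chebyshev's inequality and
hypercontractivity, with $p=k^N$, now give
\[
\operatorname{Prob}\big(V(M)<-c_1k^{N/2}-1\big)
\le\big(c\,p^{N/2}e^{-k/4}\big)^p\le e^{-k^N}
\]
for large $k$. Since $\sum_k\exp\big(c_1(k+1)^{N/2}-k^N\big)<\infty$, the
function $e^{-V(M)}$ is integrable. \qed

\begin{thebibliography}{99}

\bibitem{BFK} D. Burghelea, L. Friedlander, T. Kappeler,
Mayer--Vietoris type formula for determinants of elliptic differential
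operators, J. Funct. Anal. 107 (1992), 34--65.

\bibitem{Ca} G. Carron, D\'eterminant relatif et la fonction Xi,
Amer. J. Math. 124 (2002), 307--352.

\bibitem{Ch} S.-S. Chern, An elementary proof of the existence of
isothermal parameters on a surface, Proc. Amer. Math. Soc. 6 (1955),
771--782.

\bibitem{D} J. Dimock, Transition amplitudes and sewing properties for
bosons on the Riemann sphere, J. Math. Phys. 48 (2007), 052308.

\bibitem{F} R. Forman, Functional determinants and geometry,
Invent. Math. 88 (1987), 447--493.

\bibitem{GKLP} A. Girouard, M. Karpukhin, M. Levitin, I. Polterovich,
The Dirichlet-to-Neumann map, the boundary Laplacian, and H\"ormander's
rediscovered manuscript, arXiv:2102.06594.

\bibitem{GJ} J. Glimm, A. Jaffe, \emph{Quantum Physics: A Functional
Integral Point of View}, 2nd ed., Springer, 1987.

\bibitem{GKRV} C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas,
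Segal's axioms and bootstrap for Liouville theory, arXiv:2112.14859.

\bibitem{Kak} S. Kakutani, On equivalence of infinite product measures,
Ann. of Math. 49 (1948), 214--224.

\bibitem{Kal} V. Kalvin, Determinants of Dirichlet and Neumann Laplacians
on constant curvature surfaces with geodesic polygonal boundary,
arXiv:2610.35383.

\bibitem{Kan} S. Kandel, Functorial quantum field theory in the Riemannian
setting, arXiv:1502.07219.

\bibitem{KMW} S. Kandel, P. Mnev, K. Wernli, Two-dimensional perturbative
scalar QFT and Atiyah--Segal gluing, arXiv:1912.11202.

\bibitem{Lee} Y. Lee, Burghelea--Friedlander--Kappeler's gluing formula for
the zeta-determinant and its applications to the adiabatic decompositions
of the zeta-determinant and the analytic torsion, arXiv:math/0304250.

\bibitem{Lin} J. Lin, The Bayes principle and Segal axioms for $P(\phi)_2$,
with application to periodic covers, arXiv:2403.12804.

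\bibitem{P} D. Pickrell, $P(\phi)_2$ quantum field theories and Segal's
axioms, Comm. Math. Phys. 280 (2008), 403--425; arXiv:math-ph/0702077.

\bibitem{See} R. Seeley, Analytic extension of the trace associated with
elliptic boundary problems, Amer. J. Math. 91 (1969), 963--983.

\bibitem{Seg} G. Segal, The definition of conformal field theory, in
\emph{Topology, Geometry and Quantum Field Theory}, London Math. Soc.
Lecture Note Ser. 308, Cambridge Univ. Press, 2004, 421--577.

\bibitem{Si1} B. Simon, \emph{The $P(\phi)_2$ Euclidean (Quantum) Field
Theory}, Princeton Univ. Press, 1974.

\bibitem{Si2} B. Simon, \emph{Trace Ideals and Their Applications},
2nd ed., Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
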